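\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bp{{\mathbb P}}
\newcommand\bc{{\mathbb C}}
\newcommand\sco{\mathscr O}
\newcommand\scn{\mathscr N}
\newcommand\hilb[1]{\mathscr H_{#1}}
\newcommand\fg{\mathfrak g}
\newcommand\fn{\mathfrak n}
\newcommand\gl{\mathfrak{gl}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Diag{Diag}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\im{im}

\title[Interpolation of Grassmannians, flag and abelian varieties]{Interpolation of Grassmannians, Flag Varieties, and Abelian Varieties}
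\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rational normal curve in $\bp^n$ can be moved through $n+3$ general points. We prove the $k$-dimensional analogue, with $n+k+2$ points, for Grassmannians, spinor varieties, and complete flag varieties in their minimal embeddings, and for general abelian varieties embedded by a third or higher power of a polarization. We then show that all but finitely many Grassmannians and spinor varieties satisfy interpolation through points and linear spaces.
\end{abstract}

\maketitle

\section{Introduction}

The interpolation problem asks how many general points of projective space lie on a variety of a prescribed kind. For instance, the Grassmannian $G(2,4)$ is a quadric in $\bp^5$, so some projective translate of it contains $20$ general points. In this paper we treat the other Grassmannians, along with several further classical families of varieties of unbounded dimension.

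Recall that an irreducible representation $V$ of a simple group is {\bf minuscule} if its weights form one Weyl orbit. The closed orbit in $\bp V$ is then called a minuscule variety. The minuscule varieties are the Grassmannians $G(a,m)$ in their Pl\"ucker embeddings, the spinor varieties $S_m\subset \bp^{2^{m-1}-1}$, the even dimensional quadrics, and two varieties of types $E_6$ and $E_7$.

We use the terminology of Landesman and Patel \cite{Lan,LP}. Let $X\subset\bp^n$ be a $k$-dimensional variety on a unique component $\hilb X$ of the Hilbert scheme, and write $\dim\hilb X=q(n-k)+\ell$ with $0\le \ell<n-k$. Then $X$ {\bf satisfies weak interpolation} if $q$ general points lie on a member of $\hilb X$. It {\bf satisfies interpolation} if, given $q$ points and a plane of dimension $n-k-\ell$, some member of $\hilb X$ contains the points and meets the plane.

For Brill--Noether curves the problem was solved by Larson and Vogt \cite{LV}, building on \cite{ALY}. Much less is known in higher dimension. Landesman proved interpolation for smooth varieties of minimal degree \cite{Lan}, extending results of Coble \cite{Cob}, Eisenbud and Popescu \cite{EP}, and Coskun \cite{Cos}. Landesman and Patel treated balanced complete intersections and proved weak interpolation for del Pezzo surfaces \cite{LP}. Shang treated the $2$-Veronese varieties of odd dimension \cite{Sha}, and Deopurkar and Patel counted the $3$-Veronese surfaces through $13$ points \cite{DP}.

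Our main results, stated over $\bc$, are the following.

\begin{theorem}\label{thm:main}
All but finitely many minuscule varieties satisfy interpolation. More precisely, interpolation holds for $G(2,m)$ when $m\ge 10$, for every $G(a,m)$ when $m\ge 400$, and for $S_m$ when $m\ge 27$.
\end{theorem}

Let $\rho$ denote the sum of the fundamental weights, which gives the minimal embedding of a complete flag variety.

\begin{theorem}\label{thm:points}
Let $X\subset \bp^n$ be one of the following varieties, and let $k=\dim X$.
\begin{enumerate}
\item A minuscule variety.
\item The complete flag variety $G/B$ of a simple group, embedded by a regular dominant weight $\lambda$ such that $\lambda+\rho$ is divisible by a prime. This includes $\lambda=d\rho$ for every $d\geq 1$.
\item A general polarized abelian variety of type $(d_1,\ldots,d_k)$, with $k\ge2$ and $3\le d_1\mid\cdots\mid d_k$, embedded by its complete linear system.
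\end{enumerate}
Then some projective translate of $X$ contains $n+k+2$ general points. In cases $(2)$ and $(3)$, $X$ satisfies weak interpolation, with three possible exceptions: $\lambda=\rho$ in types $A_2$ and $B_2$, and abelian surfaces of type $(3,3)$.
\end{theorem}

The varieties of Theorem~\ref{thm:main} also meet general linear spaces of arbitrary dimensions whenever the parameter count allows; see Corollary~\ref{cor:strong}.

\begin{remark}
Projective spaces and quadrics are covered by \cite{Lan}, and type $A_1$ in case $(2)$ is the classical statement on rational normal curves. We know of no earlier interpolation theorem for the remaining series.

The arguments of \cite{Cos,Lan} break the variety into pieces, and those of \cite{Cob,EP} use the Gale transform. Here the variety stays smooth. We move $n+1$ of the points into a position where the linearized problem becomes a free module over their coordinate ring. For minuscule varieties these are the coordinate points, as in the classical construction of a rational normal curve. For flag varieties and abelian varieties we reduce modulo $p$ and use fibers of Frobenius, relying in the first case on a theorem of Andersen and Haboush \cite{And,Hab}. To handle the last point in Theorem~\ref{thm:main}, we differentiate a hypothetical extra solution with respect to the points. This idea is familiar from Terracini's lemma and the infinitesimal Bertini theorem of \cite{CC}.
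\end{remark}

\subsection{Notations and Conventions}
We work over $\bc$, except in Section~\ref{sec:frames}, where any algebraically closed field is allowed.
\begin{enumerate}
\item The variety $X\subsetneq\bp^n=\bp V$ is smooth, irreducible, and nondegenerate of dimension $k$, with normal bundle $\scn$. We put
\[N:=n+1,\qquad r:=k+1,\qquad c:=n-k=N-r.\]
\item We identify points of $X$ with nonzero vectors on the cone over $X$. We write $T_x\subset V$ for the $r$-dimensional tangent space to this cone at $x$.
\item For a finite subscheme $\Gamma\subset X$, let
\[\varepsilon_\Gamma\colon\End V\longrightarrow H^0(\scn|_\Gamma)\]
be the natural map, and let $K(\Gamma)$ be its kernel. For reduced $\Gamma$ this map is $A\mapsto (Ax \bmod T_x)_{x\in\Gamma}$.
\item We let $\fg\subset \End V$ be the Lie algebra of the stabilizer of $X$ in $\GL(V)$. Thus $A\in\fg$ if and only if $Ax\in T_x$ for all $x\in X$.
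\end{enumerate}

\section{Background on interpolation and minuscule varieties}

In Lemma~\ref{lem:tangent} we reduce interpolation to the rank of $\varepsilon_\Gamma$, and in Lemma~\ref{lem:limit} we record a constraint on limits of kernels. Lemma~\ref{lem:squares} contains what we need about minuscule weights.

If $X=G/P$ is embedded by a complete linear system, then $\sco_X$, $\sco_X(1)$, and $T_X$ have no higher cohomology \cite{Bot}. The Euler and normal sequences give $H^1(\scn)=0$ and $H^0(\scn)=\End V/\fg$. Hence $\hilb X$ is the closure of the orbit of $X$, and
\begin{equation}\label{eq:dim}
\dim\hilb X=N^2-\dim \fg=(N+r)c+(r^2-\dim\fg).
\end{equation}

\begin{lemma}\label{lem:tangent}
If $\varepsilon_\Gamma$ is surjective for a set $\Gamma$ of $q$ points, then a translate of $X$ contains $q$ general points. If moreover $X=G/P$ is linearly normal and $K(\Gamma')=\fg$ for a set $\Gamma'$ of $q+1$ points, then $X$ satisfies interpolation.
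\end{lemma}
\begin{proof}
The differential of $\GL(V)\times X^j\to(\bp^n)^j$ at $(1,\Gamma)$ has rank $jk+\operatorname{rank}\varepsilon_\Gamma$. This gives the first claim.

Under both hypotheses, $\dim\hilb X=qc+\ell$ with $0\le \ell\le c$. The closure $Y$ of the image for $j=q+1$ has dimension $qn+k+\ell$ and surjects onto the first $q$ factors. Each fiber of this surjection has dimension at least $k+\ell$, so it meets every $(c-\ell)$-plane. Since $\hilb X$ is proper, every tuple in $Y$ lies on a member of $\hilb X$.
\end{proof}

Let $\Phi\colon S\to\Hom(E,F)$ be a family of linear maps over a smooth irreducible variety. A {\bf limit kernel} at $s\in S$ is a limit, in the Grassmannian of $E$, of kernels of $\Phi$ at general points tending to $s$.

\begin{lemma}\label{lem:limit}
If $A$ lies in a limit kernel at $s$, then the vectors $(\partial\Phi)(s)A$, for $\partial\in T_sS$, span a subspace of $\operatorname{coker}\Phi(s)$ of dimension at most $\dim\ker\Phi(s)$.
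\end{lemma}
\begin{proof}
Where $\Phi$ has its generic rank, differentiating $\Phi A=0$ shows that $(\partial\Phi)(\ker\Phi)\subset\im\Phi$. Take a limit $I$ of the images along with the given limit of the kernels. Then $I$ contains $\im\Phi(s)$ and all the vectors $(\partial\Phi)(s)A$, and $\dim I\le\dim E$.
\end{proof}

Now let $X\subset\bp V$ be minuscule. We may take its group $G$ to be simply laced, with roots of square length $2$. Choose a weight basis $e_\mu$ of $V$, with dual basis $p_\mu$, and root vectors $\xi_\beta$. Let $\Diag\subset\End V$ be the diagonal matrices. Every $e_\mu$ lies on $X$, and every pairing $\langle\mu,\beta\rangle$ is $0$ or $\pm1$. Moreover $\xi_\beta e_\mu\neq0$ if and only if $\mu+\beta$ is a weight, if and only if $\langle\mu,\beta\rangle=-1$.

Write $\mu\sim\nu$ if $\mu-\nu$ is zero or a root. Then $T_{e_\mu}$ is spanned by the $r$ vectors $e_\nu$ with $\nu\sim\mu$. If $\Gamma_0$ is the set of all $e_\mu$, it follows that
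\begin{equation}\label{eq:K0}
K_0:=K(\Gamma_0)=\bigoplus_\nu e_\nu\otimes W_\nu,\qquad W_\nu:=\langle p_\mu:\mu\sim\nu\rangle\subset V^*,
\end{equation}
and each $W_\nu$ has dimension $r$. We write $A\in K_0$ as
\[Ae_\mu=A_{\mu\mu}e_\mu+\sum_{\langle\mu,\beta\rangle=-1}a_\beta(\mu)\,\xi_\beta e_\mu .\]
A {\bf square} is a triple $(\mu,\alpha,\beta)$ consisting of a weight and two orthogonal roots with $\langle\mu,\alpha\rangle=\langle\mu,\beta\rangle=-1$. The {\bf curvature} of $A$ on this square is
\[\kappa_A(\mu,\alpha,\beta):=a_\beta(\mu+\alpha)-a_\beta(\mu).\]

\begin{lemma}\label{lem:squares}
Let $X$ be a Grassmannian or a spinor variety, and let $A\in K_0$.
\begin{enumerate}
\item If $\langle\mu,\alpha\rangle=-1$, then
\[[A,\xi_\alpha]e_\mu\equiv\sum_\beta\kappa_A(\mu,\alpha,\beta)\,\xi_\beta\xi_\alpha e_\mu \pmod{T_{e_\mu}},\]
summed over the squares $(\mu,\alpha,\beta)$. For these, $\mu+\alpha+\beta\not\sim\mu$.
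\item All curvatures of $A$ vanish if and only if $A\in\Lie G+\Diag$.
\item The Weyl group permutes the squares transitively.
\end{enumerate}
\end{lemma}
\begin{proof}
A weight $\nu\not\sim\mu$ occurring in $[A,\xi_\alpha]e_\mu$ has the form $\mu+\alpha+\beta$ for a root $\beta$ with $\langle\alpha,\beta\rangle\ge0$. Since $\langle\nu,\alpha\rangle\le1$, we get $\langle\alpha,\beta\rangle=0$, so $(\mu,\alpha,\beta)$ is a square. Then $\xi_\alpha$ and $\xi_\beta$ commute, which gives $(1)$.

For $G(a,m)$, the weights are the $a$-subsets of $\{1,\ldots,m\}$, and a square is a subset together with two disjoint exchanges of one element. For $S_m$, the weights are the sign vectors of one parity, and a square is a sign vector together with two disjoint pairs of positions to flip. This makes $(3)$ clear. It also shows that any two weights with $\langle\mu,\beta\rangle=-1$ are joined by a chain of steps along roots orthogonal to $\beta$. So the curvatures vanish exactly when every function $a_\beta$ is constant, which is $(2)$.
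\end{proof}

\section{Interpolation through $n+k+2$ points}\label{sec:frames}

In this section we prove Theorem~\ref{thm:points}. Proposition~\ref{prop:frame} reduces it to finding one special subscheme of length $N$, and Lemmas~\ref{lem:fixed} and~\ref{lem:frob} supply such subschemes.

\subsection{The set-up for frames}
Suppose $\Gamma\subset X$ has length $N$ and spans $\bp V$. Then $V^*=H^0(\sco_\Gamma(1))$, so the algebra $O:=H^0(\sco_\Gamma)$ acts on $V^*$, and by transposition on $V$. Also $\End V=H^0(V\otimes\sco_\Gamma(1))$, so $\varepsilon_\Gamma$ is surjective and $\dim K(\Gamma)=Nr$.

\begin{definition}
Such a subscheme $\Gamma$ is a {\bf frame} if it is smoothable and Gorenstein, and $K(\Gamma)$ is a free $O$-module under $A\mapsto f\circ A$.
\end{definition}

The space $K(\Gamma)$ is always stable under $A\mapsto A\circ f$. The content of the definition is stability on the other side.

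\begin{proposition}\label{prop:frame}
Let $\Gamma$ be a frame and let $z_1,\ldots,z_r\in X$ be general. Then
\[K(\Gamma)\to V^{\oplus r},\qquad A\mapsto(Az_1,\ldots,Az_r)\]
is bijective. Consequently, $\varepsilon$ is surjective for $N+r=n+k+2$ general points of $X$.
\end{proposition}
\begin{proof}
Let $x$ be a point of $\Gamma$, with maximal ideal $\mathfrak m\subset O$. The vectors of $V$ killed by $\mathfrak m$ are the multiples of $x$. So the elements of $K(\Gamma)$ killed by $\mathfrak m$ form a subspace $x\otimes W_x$ with $W_x\subset V^*$. As $K(\Gamma)$ is free of rank $r$ and $O$ is Gorenstein, $\dim W_x=r$. Since $X$ is irreducible and nondegenerate, no nonzero element of any $W_x$ vanishes at all of $z_1,\ldots,z_r$.

The kernel of our map is an $O$-submodule. If it were nonzero, it would contain a nonzero element killed by a maximal ideal, which we have just excluded. Both sides have dimension $Nr$, so the map is bijective. Thus $\varepsilon$ is surjective for $\Gamma\cup\{z_1,\ldots,z_r\}$, and it remains so when we smooth $\Gamma$.
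\end{proof}

\subsection{Two constructions of frames}

\begin{lemma}\label{lem:fixed}
The set $\Gamma_0$ of torus fixed points of a minuscule variety is a frame.
\end{lemma}
\begin{proof}
Here $O=\Diag$, so this is \eqref{eq:K0}.
\end{proof}

In characteristic $p$, a {\bf Frobenius point} of $X$ is a subscheme with ideal $(t_1^p,\ldots,t_k^p)$, where $t_1,\ldots,t_k$ are local parameters at a point. Equivalently, it is the preimage of that point under the Frobenius morphism $F$.

\begin{lemma}\label{lem:frob}
A disjoint union $\Gamma$ of Frobenius points which has length $N$ and spans $\bp V$ is a frame.
\end{lemma}
\begin{proof}
The scheme $\Gamma$ is Gorenstein, and the equations $t_i^p=\epsilon t_i$ smooth it. Trivialize $\sco_X(1)$ near $\Gamma$, so that $V^*=O$ and the embedding is given by a $V$-valued function $\iota$. Let $\partial_i$ be the derivation $\partial/\partial t_i$ at each point of $\Gamma$. Then $A\in K(\Gamma)$ if and only if
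\[A\iota=g_0\iota+\sum_i g_i\,\partial_i\iota\quad\text{in }V\otimes O\]
for some $g_0,\ldots,g_k\in O$.

The $\partial_i$ preserve the ideal of $\Gamma$. They therefore act on $O$, and $(\partial_if)|_\Gamma=\partial_i(f|_\Gamma)$. So the displayed condition says that the transpose of $A$ is the operator $g_0+\sum g_i\partial_i$ on $O$. By the Leibniz rule these are exactly the operators $h_0+\sum\partial_i\circ h_i$ with $h_i\in O$. Transposing back, $K(\Gamma)$ is a left $O$-module with $r$ generators. It has dimension $Nr$, so it is free.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:points}}
Case $(1)$ follows from Lemma~\ref{lem:fixed}, Proposition~\ref{prop:frame}, and Lemma~\ref{lem:tangent}. In the other cases it suffices to find a smooth model over $\mathbb Z_{(p)}$ whose geometric special fiber has a frame. Indeed, surjectivity of $\varepsilon$ is an open condition on the $(N+r)$-fold fiber power of the model, so it passes to characteristic $0$.

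In case $(2)$, write $\lambda=p\mu+(p-1)\rho$ with $p$ prime and $\mu$ dominant. The line bundle $L_\lambda$ is very ample and has no higher cohomology in every characteristic \cite[II.4.5 and II.8.5]{Jan}. So the split flag scheme gives a model. The theorem of Andersen and Haboush \cite{And,Hab} states that in characteristic $p$ the bundle $F_*L_{(p-1)\rho}$ is trivial of rank $p^k$. By the projection formula,
\[F_*L_\lambda\cong L_\mu^{\oplus p^k}.\]
Choose $h^0(L_\mu)$ general points $\Gamma'$, so that $H^0(L_\mu)\to H^0(L_\mu|_{\Gamma'})$ is bijective. Then $H^0(L_\lambda)\to H^0(L_\lambda|_{F^{-1}\Gamma'})$ is bijective too, and $F^{-1}\Gamma'$ is a frame by Lemma~\ref{lem:frob}.

Since $\dim\fg\ge 2k+\operatorname{rank}G+1$, equation \eqref{eq:dim} shows that $N+r$ points suffice for weak interpolation whenever
\[k^2+k+1-\operatorname{rank}G<N=p^kh^0(L_\mu).\]
This always holds for $k\ge5$. In types $A_1$, $A_2$, and $B_2$ it holds unless $\lambda=\rho$, and for $A_1$ that case is $X=\bp^1$ itself.

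In case $(3)$, let $p$ be a prime dividing $d_1$ and let $E$ be an elliptic curve over $\mathbb Z_{(p)}$. Embed $E^k$ by $L_1\boxtimes\cdots\boxtimes L_k$, where $\deg L_i=d_i$. On the special fiber, let $D_i$ be $p$ times a general effective divisor of degree $d_i/p$. Then $L_i(-D_i)$ is nontrivial of degree $0$, so $H^0(L_i)\to H^0(L_i|_{D_i})$ is bijective. By the K\"unneth formula and Lemma~\ref{lem:frob}, $D_1\times\cdots\times D_k$ is a frame. The moduli space of complex polarized abelian varieties of a given type is irreducible of dimension $\binom r2$ \cite[Chapter 8]{BL}. Hence surjectivity of $\varepsilon$ passes to its general member.

These embedded abelian varieties form an irreducible open subset of the Hilbert scheme, of dimension $N^2-1+\binom r2$. So $N+r$ points suffice for weak interpolation whenever $r^2+r-1+\binom r2<N$. For $k=2$ this reads $14<d_1d_2$, which fails only for type $(3,3)$. For $k\ge3$ it follows from $N\ge3^k$. \qed

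\section{Interpolation of minuscule varieties}

In this section we prove Theorem~\ref{thm:main}. After $N+r$ general points, the kernel of $\varepsilon$ has dimension $r^2$. For large spinor varieties, and for large $G(a,m)$ with $3\le a\le m/2$, we show that one more point cuts it down to $\fg$. Grassmannians of lines have room for six more points and need a separate specialization.

\subsection{The set-up for the last point}
Let $X$ be a Grassmannian or a spinor variety. Call $X$ {\bf deficient} if $K(\Gamma)\neq\fg$ for a general set $\Gamma$ of $N+r+1$ points.

Let $Z\subset V$ be a subspace of dimension $r+1$ such that every $W_\nu$ injects into $Z^*$. Restriction embeds $K_0$ in $\Hom(Z,V)$, and the quotient
\[C_Z:=\Hom(Z,V)/K_0=\bigoplus_\nu e_\nu\otimes (Z^*/W_\nu)\]
is a sum of lines indexed by the weights. For $A\in K_0$ and $\langle\mu,\alpha\rangle=-1$, define the {\bf obstruction vector} $o_A(\mu,\alpha)\in C_Z$ to be the class of $[A,\xi_\alpha]e_\mu\otimes p_\mu$. Its components with $\nu\sim\mu$ vanish, because then $p_\mu\in W_\nu$. So Lemma~\ref{lem:squares}(1) gives
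\begin{equation}\label{eq:obs}
o_A(\mu,\alpha)=\sum_\beta\kappa_A(\mu,\alpha,\beta)\;\xi_\beta\xi_\alpha e_\mu\otimes(p_\mu\bmod W_{\mu+\alpha+\beta}).
\end{equation}
Let $R(A,Z)$ be the dimension of the span of all the obstruction vectors of $A$.

Put $\fn_\mu:=\langle\xi_\alpha:\langle\mu,\alpha\rangle=-1\rangle$, so that $v\mapsto\exp(v)e_\mu$ is an affine chart on $X$. Let $P:=\prod_\mu\fn_\mu\times X^{r+1}$. For general $(v,z)\in P$, define
\[L(v,z):=\lim_{\epsilon\to0}K\bigl(\{\exp(\epsilon v_\mu)e_\mu\}_\mu\cup\{z_0,\ldots,z_r\}\bigr)\subset K_0 .\]
A rational map from $\mathbb A^1\times P$ to a Grassmannian is defined in codimension one. Hence $L$ is a rational map on the irreducible variety $P$. It is equivariant for the normalizer of the maximal torus. By Lemma~\ref{lem:squares}(3), this has the following consequence.
\begin{enumerate}
\item[$(*)$] Either all curvatures vanish identically on the general $L(v,z)$, or its general element has nonzero curvature on every square.
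\end{enumerate}

\begin{proposition}\label{prop:deficient}
Let $(v,z)\in P$ be general and let $Z=\langle z_0,\ldots,z_r\rangle$. Every $A\in L(v,z)$ satisfies
\[R(A,Z)\le r(r+1).\]
If $X$ is deficient, a general $A\in L(v,z)$ has nonzero curvature on every square.
\end{proposition}
\begin{proof}
In our charts, the map $\varepsilon$ becomes
\[\Phi(v,z)A=\Bigl(\bigl(\exp(-v_\mu)A\exp(v_\mu)e_\mu\bmod T_{e_\mu}\bigr)_\mu,\ (Az_j\bmod T_{z_j})_j\Bigr),\]
and $L(v,z)$ is a limit kernel at $(0,z)$. Identify $V^{\oplus(r+1)}$ with $\Hom(Z,V)$. Then $\Phi(0,z)$ has the same kernel and cokernel as the natural map
\[\psi\colon\bigoplus_jT_{z_j}\to C_Z.\]
The derivative of $\Phi A$ in the direction $\xi_\alpha\in\fn_\mu$ is $[A,\xi_\alpha]e_\mu$, placed in the slot $\mu$. Subtracting the image of $[A,\xi_\alpha]e_\mu\otimes p_\mu\in\End V$, we see that its class in the cokernel is $-o_A(\mu,\alpha)$. By Lemma~\ref{lem:limit},
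\[R(A,Z)\le\dim\ker\psi+\dim\im\psi=r(r+1).\]

For the second claim, by $(*)$ we may suppose that all curvatures vanish on $L(v,z)$, and we must show $L(v,z)\subset\fg$. By Lemma~\ref{lem:squares}(2), it suffices to show $\Diag\cap K(z_0,\ldots,z_r)\subset\fg$. The space $\Diag\cap K(z_0)$ has dimension $r$, since no coordinate of $z_0$ vanishes. Each further general point lowers the dimension until the space lies in $\fg$, so $r$ further points suffice.
\end{proof}

For $G(a,m)$ we bound $R(A,Z)$ from below as follows. Let $F$ be an $(a-1)$-subset of $\{1,\ldots,m-1\}$. Take the obstruction vectors with $\mu+\alpha=F\cup\{m\}$, delete their components indexed by subsets containing $m$, and let $U_F$ be the span of the results. This space is supported on the subsets $F\cup\{u\}$. Order the components of $C_Z$. The vectors of $U_F$ then have $\dim U_F$ different leading components, and each $a$-subset contains only $a$ of the sets $F$. Therefore
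\begin{equation}\label{eq:stars}
R(A,Z)\ \ge\ \dim\sum_FU_F\ \ge\ \frac1a\sum_F\dim U_F .
\end{equation}

\subsection{Spinor varieties, and Grassmannians with $a\ge4$}

\begin{proposition}\label{prop:large}
The variety $S_m$ is not deficient for $m\ge27$. The variety $G(a,m)$ is not deficient for $m\ge400$ and $4\le a\le m/2$.
\end{proposition}
\begin{proof}
Suppose $X$ is deficient, and take $Z$ and a general $A$ as in Proposition~\ref{prop:deficient}. If $\mu\not\sim\nu$, then $p_\mu$ is nonzero in $Z^*/W_\nu$, because $r+1$ general points impose independent conditions on $W_\nu+\langle p_\mu\rangle$. So every term in \eqref{eq:obs} is nonzero.

By Weyl symmetry, each of the $N$ components of $C_Z$ occurs in some obstruction vector. Each such vector has at most $k$ nonzero components. Hence $R(A,Z)\ge N/k$, and so $N\le k(k+1)(k+2)$. For $S_m$ we have $N=2^{m-1}$ and $k=\binom m2$, and this inequality fails for $m\ge27$.

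For $G(a,m)$ every $U_F$ is nonzero, so \eqref{eq:stars} gives
\[\frac1m\binom ma=\frac1a\binom{m-1}{a-1}\le r(r+1)\le a^2(m-3)^2 .\]
In our range, $\binom ma/a^2$ is smallest at $a=4$. Thus $(m-1)(m-2)\le384(m-3)$, which is false for $m\ge400$.
\end{proof}

\subsection{Grassmannians with $a=3$}
Here there are only about $m^2/2$ sets $F$, while $r(r+1)$ is about $9m^2$, so we must show that each $U_F$ is large. The difficulty is that $A$ depends on $Z$. We let the points $z_j$ collide. The relevant curvatures then depend on $O(m)$ parameters, while the other factors in \eqref{eq:obs} still depend on about $m^2/4$.

\begin{proposition}\label{prop:three}
The variety $G(3,m)$ is not deficient for $m\ge400$.
\end{proposition}
\begin{proof}
Suppose it is deficient. Choose general $v$, $z_0$, and $\eta_1,\ldots,\eta_r\in\gl_m$. Put $T:=T_{z_0}$ and $z_j(\epsilon):=\exp(\epsilon\eta_j)z_0$ for $1\le j\le r$, and let
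\[L':=\lim_{\epsilon\to0}L(v,z_0,z_1(\epsilon),\ldots,z_r(\epsilon)).\]
This is again an equivariant rational function on an irreducible variety, so $(*)$ applies to $L'$. The points $z_0,z_1(\epsilon),\ldots,z_k(\epsilon)$ converge to the first order neighborhood of $z_0$. Hence the section of $\scn$ defined by any $A\in L'$ vanishes to order two at $z_0$.

\smallskip\noindent\emph{Step 1: a general $A\in L'$ has nonzero curvature on every square.}
By $(*)$ and Lemma~\ref{lem:squares}(2), it suffices to show that a diagonal $A\in L'$ lies in $\gl_m$. Write $A_I$ for its entries. Let $Q=M_1+M_2+M_3$ be a three-term Pl\"ucker relation, with $M_i=\pm p_{I_i}p_{J_i}$, and put $c_i=A_{I_i}+A_{J_i}$. The function
\[z\mapsto dQ_z(Az)=(c_1-c_3)M_1+(c_2-c_3)M_2\]
on the cone over $X$ vanishes to order two at $z_0$. But $M_1/M_2$ is nonconstant on $X$, so its differential at the general point $z_0$ is nonzero. Therefore $c_1=c_2=c_3$. These equalities say that $A_{F\cup u}-A_{F\cup u'}$ does not depend on the pair $F$. It follows that $A_I=\sum_{u\in I}a_u$ for some scalars $a_u$, as required.

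Fix a general $A\in L'$. Subtracting an element of $\gl_m$ changes no curvature, so we may assume $Az_0=0$. The vanishing to order two then means $AT\subset T$.

\smallskip\noindent\emph{Step 2: the limit of $Z$.}
The $k+1$ vectors $\eta_jz_0$ satisfy one relation $\sum b_j\eta_jz_0\in\langle z_0\rangle$. Put
\[x:=\sum b_j\eta_j^2z_0\in V,\qquad \sigma:=\sum b_j(\eta_jz_0)^2\in\Sym^2(T/z_0).\]
In the basis given by the first $k$ of these vectors, $\sigma$ is proportional to $yy^t-\operatorname{diag}(y)$ for a general vector $y$. So it is nondegenerate. As $\GL(T/z_0)$ acts transitively on nondegenerate tensors, $\sigma$ is general. For a quadric $Q$ containing $X$, expanding $Q(z_j(\epsilon))=0$ to second order gives
\begin{equation}\label{eq:second}
dQ_{z_0}(x)=-2\langle Q|_T,\sigma\rangle .
\end{equation}
Step 3 exhibits quadrics with $Q|_T\ne0$, so $x\notin T$. Hence the span of $z_0$ and the $z_j(\epsilon)$ tends to $Z_0:=T+\langle x\rangle$.

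Each $W_\nu$ maps isomorphically to $T^*$, because the ratios $p_\mu/p_\nu$ with $\mu\sim\nu$ and $\mu\neq\nu$ are affine coordinates on $X$. So the spaces $C_Z$ form a vector bundle near $Z_0$. By Proposition~\ref{prop:deficient} and semicontinuity,
\begin{equation}\label{eq:upper}
R(A,Z_0)\le r(r+1)<9m^2.
\end{equation}

\smallskip\noindent\emph{Step 3: a block of obstruction vectors.}
Fix $F=\{f,w\}\subset\{1,\ldots,m-1\}$. Choose disjoint subsets $S,S'$ of $\{1,\ldots,m-1\}\setminus F$, each of size $s:=\lfloor(m-3)/2\rfloor$. For $i\in S$ and $u\in S'$, consider the square with $\mu=\{i,w,m\}$, where $\alpha$ replaces $i$ by $f$ and $\beta$ replaces $m$ by $u$. Let $\kappa_{iu}$ be the curvature of $A$ on it, and put $\nu=\mu+\alpha+\beta=\{f,w,u\}$. The three-term relation
\[Q_{iu}=p_{wim}p_{wfu}\pm p_{wiu}p_{wfm}\pm p_{wif}p_{wum}\]
has differential $(dQ_{iu})_{z_0}\equiv p_\nu(z_0)\,p_\mu \pmod{W_\nu}$, and this differential vanishes on $T$. Identify $Z_0^*/W_\nu$ with $(Z_0/T)^*$. By \eqref{eq:obs} and \eqref{eq:second}, $\dim U_F$ is at least the rank of an $s\times s$ matrix
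\[(\pm\kappa_{iu}\theta_{iu})_{i\in S,\,u\in S'},\qquad\theta_{iu}:=\langle Q_{iu}|_T,\sigma\rangle,\]
in which the signs are fixed.

We claim that $\theta=(\theta_{iu})$ is a general matrix, that is, that the forms $Q_{iu}|_T$ are linearly independent. Represent $z_0$ by a $3\times m$ matrix, and move its columns $i$ and $u$ linearly in general directions. This gives a curve $z_0+\epsilon t+\epsilon^2t'$ on $X$, with $t'$ supported on the triples containing both $i$ and $u$. So $Q_{i'u'}(t)=-(dQ_{i'u'})_{z_0}(t')$ is nonzero exactly when $(i',u')=(i,u)$. This proves the claim.

\smallskip\noindent\emph{Step 4: the curvatures have few parameters.}
Let $I$ be a triple containing $m$, and let $J$ be obtained from it by replacing $m$ by $u\notin I$. Let $E\in\gl_m$ be the elementary matrix sending the $u$th basis vector $e_u$ of $\bc^m$ to $e_m$. Among the coordinates $p_{I'}$ with $I'\sim J$, only $p_I$ is nonzero on $Ez_0$. Therefore
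\[p_J(AEz_0)=\pm A_{JI}\,p_J(z_0).\]
If $H\subset\bc^m$ is the $3$-plane corresponding to $z_0$, then $Ez_0$ lies in the $3$-dimensional subspace $e_m\wedge\bigwedge^2H$ of $T$. So all such entries $A_{JI}$ are linear functions of the restriction $e_m\wedge\bigwedge^2H\to T$ of $A$. Each $\kappa_{iu}$ is a signed sum of two of them. Thus $(\kappa_{iu})$ lies in a linear space of dimension at most $3r$ which does not depend on $\sigma$.

\smallskip\noindent\emph{Step 5: the count.}
Let $h$ be the rank of $(\pm\kappa_{iu}\theta_{iu})$. Matrices of rank $h$ depend on $s^2-(s-h)^2$ parameters. By Step 1, we recover $\theta$ by dividing such a matrix entrywise by $(\pm\kappa_{iu})$. Since $\theta$ is general, Step 4 forces $(s-h)^2\le3r<9m$. Hence
\[\dim U_F\ge h\ge\frac{m-4}2-3\sqrt m\ge138 .\]
By \eqref{eq:stars}, $R(A,Z_0)\ge46\binom{m-1}2>9m^2$. This contradicts \eqref{eq:upper}.
\end{proof}

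\subsection{Grassmannians of lines}
Let $X=G(2,m)$ with $m\ge10$. We index the basis $e_v$ of $\bc^m$ by $\mathbb Z/m$, and write $x_{vw}=-x_{wv}$ for the Pl\"ucker coordinates. Here $c=\binom{m-2}2$ and
\[N^2-m^2=(N+2m+3)\,c+3(m-3).\]
We first spend $2m$ points to cut $K_0$ down to a simple space, and then treat the last four points.

For $u\ne v$, let $K^{uv}\subset K_0$ be spanned by the $m-2$ maps $x\mapsto x_{uw}\,e_v\wedge e_w$ with $w\neq u,v$. Their sum is a root vector $\xi_{uv}\in\gl_m$. Put $K^u:=\bigoplus_vK^{uv}$, so that $K_0=\Diag\oplus\bigoplus_uK^u$, and put
\[M:=\Diag\oplus\bigoplus_vK^{v-1,v}.\]

\begin{lemma}\label{lem:M}
There is a one-parameter family of sets $\Gamma$ of $N+2m$ points for which $\varepsilon_\Gamma$ is surjective and $K(\Gamma)$ tends to $\gl_m+M$.
\end{lemma}
\begin{proof}
Fix $u$, and let $z=e_u\wedge f$ with $f=\sum_{w\ne u}f_we_w$. Then $T_z=e_u\wedge\bc^m+f\wedge\bc^m$. The summands of $K_0$ other than $K^u$ send $z$ into $e_u\wedge\bc^m$, so $z$ imposes conditions on $K^u$ only. If $A\in K^u$ has coefficients $a_{vw}$ in the basis above, then $(Az)_{vw}=a_{vw}f_w-a_{wv}f_v$ for $v,w\ne u$.

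Take two such points $z,z'$, with $f_w=1$ and $f'_w=s_w$, where the $s_w$ are distinct and nonzero. Then $A\mapsto(Az,Az')$ is an isomorphism $K^u\to(\bigwedge^2\bc^{m-1})^{\oplus2}$. So the two points impose independent conditions, and they cut out a subspace $L^u\subset K^u$ of dimension $2(m-2)$. It contains all $m-1$ root vectors $\xi_{uv}$. It also contains the solutions of $Az=0$ and $Az'=g\wedge f'$, namely
\[a_{vw}=\frac{g_vs_w-g_ws_v}{s_w-s_v}.\]
These surject onto $K^{u,u+1}$.

Now translate $z,z'$ by the torus element scaling $e_{u+1}$ by $t$. It scales $K^{u,u+1}$ by $t$ and fixes the other summands of $K^u$. As $t\to\infty$, the limit of $L^u$ contains $K^{u,u+1}+\langle\xi_{uv}\rangle_v$, and equals it by dimension. Let $\Gamma$ consist of $\Gamma_0$ and these two points for every $u$.
\end{proof}

\begin{lemma}\label{lem:threepts}
For three general points $z_j$, the map $M\to\bigoplus_jV/T_{z_j}$ is surjective.
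\end{lemma}
\begin{proof}
If $v,w$ are not consecutive, $M$ contains $(e_v\wedge e_w)\otimes\langle x_{vw},x_{v-1,w},x_{v,w-1}\rangle$. These three coordinates take independent values at the three points. So it suffices to show that $T_z$ surjects onto the $m$ coordinates $x_{v,v+1}$ for general $z$. Represent $z$ by a $2\times m$ matrix. Moving column $v$ in the direction of column $v-1$ changes $x_{v,v+1}$ and none of the other $m-1$.
\end{proof}

The next lemma is a variant of the infinitesimal rigidity of complete graphs. In it, ``affine'' means polynomial of degree at most $1$.

\begin{lemma}\label{lem:rigid}
Let $(\sigma_v,s_v)\in\bc^3\times\bc$ be at least six pairs, any six of which are general. Suppose that scalars $B_{vw}$ and affine functions $P_v\colon\bc\to\bc^3$ satisfy
\[B_{vw}\sigma_v-B_{wv}\sigma_w=P_v(s_w)-P_w(s_v)\qquad(v\ne w).\]
Then there are a symmetric function $\Theta\colon\bc^2\to\bc^3$, affine in each variable, and scalar affine functions $\pi_v$, such that
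\[P_v(s)=\Theta(s_v,s)+\pi_v(s)\sigma_v,\qquad B_{vw}=\pi_v(s_w).\]
\end{lemma}
\begin{proof}
The vectors $\omega_v:=\sigma_v\otimes(1,s_v)$ span $\bc^3\otimes\bc^2$. Define linear forms on this space by $\phi_v(\sigma\otimes(1,s)):=\det(\sigma_v,\sigma,P_v(s))$. The hypothesis gives $\phi_v(\omega_w)+\phi_w(\omega_v)=0$ for all $v,w$. Hence the $\phi_v$ satisfy every linear relation that the $\omega_v$ do, and $\phi_v=\Omega(\omega_v,-)$ for a skew form $\Omega$. Any skew form can be written
\[\Omega\bigl(\sigma\otimes(1,s),\sigma'\otimes(1,s')\bigr)=q(\sigma,\sigma')(s'-s)+\det(\sigma,\sigma',\Theta(s,s'))\]
with $q$ and $\Theta$ symmetric. Since $\phi_v$ kills $\sigma_v\otimes\bc^2$, we have $q(\sigma_v,\sigma_v)=0$ for all $v$. Six general points lie on no conic, so $q=0$. This gives the formula for $P_v$, and substituting it into the hypothesis gives the formula for $B_{vw}$.
\end{proof}

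\begin{lemma}\label{lem:fourpts}
For four general points, $M\cap K(z_0,z_1,z_2,z_3)\subset\gl_m$.
\end{lemma}
\begin{proof}
For $s\in\bc^m$, let $z(s)\in X$ have coordinates $x_{vw}=s_w-s_v$. Its tangent space consists of the vectors $(P_v(s_w)-P_w(s_v))_{vw}$, with $P_v$ scalar affine functions. An element $A\in M$ has the form
\[(Ax)_{vw}=d_{vw}x_{vw}+b_{vw}x_{v-1,w}-b_{wv}x_{w-1,v}.\]

First take $z_0=z(s)$ and $z_j=t^j\cdot z(s)$, where $s$ is general and $t^1,t^2,t^3$ are general diagonal matrices in $\GL_m$. Put
\[\sigma_v:=\bigl(t^j_{v-1}/t^j_v-1\bigr)_{j=1,2,3}\in\bc^3 .\]
Any $m-1$ of the $\sigma_v$ are general. Suppose $A\in M\cap K(z_0,\ldots,z_3)$. Subtract the condition $Az_0\in T_{z_0}$ from each of the conditions $(t^j)^{-1}At^jz_0\in T_{z_0}$. We obtain the equations of Lemma~\ref{lem:rigid} with $B_{vw}=b_{vw}(s_w-s_{v-1})$. As $B_{v,v-1}=0$, each $\pi_v$ is a multiple of $s-s_{v-1}$. So $b_{vw}$ is independent of $w\neq v-1$, and $A$ is diagonal modulo $M\cap\gl_m$.

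Next deform $z_j$ to $t^j\cdot z(s+\epsilon\delta^j)$ for $j=1,2,3$. Here $\delta_v:=(\delta^j_v)_j\in\bc^3$ is general for $v=1,2$ and zero otherwise. If the lemma fails, there is a formal solution $D+\epsilon A'+\cdots\in M[[\epsilon]]$ with $D\notin\gl_m$. By the first part we may take $D=(d_{vw})$ diagonal. A diagonal matrix $(a_v)\in\gl_m$ corresponds to $P_v(s)=a_v(s-s_v)$. After subtracting one, the condition $Dz_0\in T_{z_0}$ becomes
\[d_{vw}(s_w-s_v)=g_v-g_w\]
for constants $g_v$. The first order conditions at $z_1,z_2,z_3$, minus the one at $z_0$, read
\begin{equation}\label{eq:first}
d_{vw}(\delta_w-\delta_v)+B'_{vw}\sigma_v-B'_{wv}\sigma_w=P_v(s_w)-P_w(s_v)
\end{equation}
for some scalars $B'_{vw}$ and affine functions $P_v\colon\bc\to\bc^3$.

Apply Lemma~\ref{lem:rigid} to the indices $w\ne1,2$, and subtract $\Theta(s_v,s)$ from every $P_v$. We may then assume that $P_w$ takes values in $\langle\sigma_w\rangle$ for $w\ne1,2$. For $v\in\{1,2\}$ and $w\ne1,2$, applying $\det(\sigma_v,\sigma_w,-)$ to \eqref{eq:first} gives $g_w=f_v(\sigma_w,s_w)$, where
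\[f_v(\sigma,s):=g_v+(s-s_v)\frac{\det(\sigma_v,\sigma,P_v(s))}{\det(\sigma_v,\sigma,\delta_v)} .\]
Complete $\sigma_v,\delta_v$ to a basis by a vector $\gamma_v$, and put
\[\tau_v(\sigma):=\det(\sigma_v,\sigma,\gamma_v)/\det(\sigma_v,\sigma,\delta_v).\]
Then $f_v$ is a linear combination of $1,s,s^2,(s-s_v)\tau_v$, and $s(s-s_v)\tau_v$. So $f_1-f_2$ lies in a $7$-dimensional space of functions determined by the data with indices $1$ and $2$. It vanishes at the seven points $(\sigma_w,s_w)$ with $3\le w\le9$. These are general with respect to that data, because $m\ge10$. Hence $f_1=f_2$.

The functions $1,\tau_1,\tau_2$ are linearly independent, as $\tau_1$ and $\tau_2$ have different poles. So $f_1=f_2=q_0+q_1s+q_2s^2$. This polynomial takes the value $g_w$ at $s_w$ for every $w$, including $w=1,2$. Therefore $d_{vw}=-q_1-q_2(s_v+s_w)$, and $D\in\gl_m$. This is a contradiction.
\end{proof}

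\begin{proposition}\label{prop:lines}
The variety $G(2,m)$ satisfies interpolation for $m\ge10$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:M} and~\ref{lem:threepts} and semicontinuity, $\varepsilon$ is surjective for $N+2m+3$ general points. By Lemmas~\ref{lem:M} and~\ref{lem:fourpts}, its kernel for $N+2m+4$ general points has dimension at most $m^2$, so it equals $\gl_m=\fg$. Now apply Lemma~\ref{lem:tangent}.
\end{proof}

\subsection{Assembling the cases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Projective spaces and quadrics satisfy interpolation trivially. Since $G(a,m)\cong G(m-a,m)$, we may assume $2\le a\le m/2$. The case $a=2$ is Proposition~\ref{prop:lines}. For the other varieties listed, $\varepsilon$ is surjective at $N+r$ general points by Lemma~\ref{lem:fixed} and Proposition~\ref{prop:frame}. Its kernel at $N+r+1$ general points is $\fg$ by Propositions~\ref{prop:large} and~\ref{prop:three}. So Lemma~\ref{lem:tangent} applies. Only finitely many minuscule varieties are left out.
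\end{proof}

A variety satisfies {\bf strong interpolation} if, for all linear spaces $\Lambda_i$ of dimensions at most $c$ with $\sum_i(c-\dim\Lambda_i)\le\dim\hilb X$, some member of $\hilb X$ meets every $\Lambda_i$.

\begin{corollary}\label{cor:strong}
The varieties listed in Theorem~\ref{thm:main} satisfy strong interpolation.
\end{corollary}
\begin{proof}
For a smooth variety in characteristic $0$ with $H^1(\scn)=0$, interpolation and strong interpolation are equivalent by \cite[Theorem A.7]{LP}.
\end{proof}

\begin{remark}[The remaining cases]
We do not know that any of the varieties excluded above fails interpolation, and the bounds in Theorem~\ref{thm:main} are not optimized. For weak interpolation they improve at once: Theorem~\ref{thm:points} and \eqref{eq:dim} give it whenever $r^2-\dim\fg<c$, for example for $G(3,m)$ with $m\ge46$ and for $S_m$ with $m\ge14$.

Our arguments do not settle full interpolation for flag varieties or abelian varieties, and they do not reach a general $G/P$. A natural next case is the Lagrangian Grassmannian, whose torus fixed points do not span its ambient space.
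\end{remark}

\end{document}
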